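# Effective Potential of a Black Hole in Complete Equilibrium with Quantum Fields

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The $O(\hbar)$ effective potential of a Schwarzschild black hole in a bath of conformal scalars, massless fermions and gauge fields has so far been obtained from approximate or fitted stress-energy tensors, with the charge of the hole frozen at zero. We go beyond both restrictions. The exact one-loop tensors are shown to equal the standard polynomial approximations through order $(2M/r)^7$. The first correction, proportional to $\zeta(3)$, is found for each spin. When $M$ is defined by the temperature, a conservation identity eliminates the unknown near-horizon contribution to the metric, and the potential follows exactly through order $(2M/r)^7$. We then let the hole exchange charge. For $N$ abelian fields, Dirac quantization implies that its mean-square charge is at most $N\hbar/4\pi$. Equality holds, at all couplings, if and only if the charge lattice is complete. The fluctuations then cancel the only nonlocal term in the large-distance stress tensor and reverse the sign of the gauge-field $r^{-2}$ term in the potential. The same is true in weakly coupled gauge theories.

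## I. Introduction

Radiation that holds a black hole in equilibrium also gravitates. To first order in $\epsilon=\hbar/M^2$ (we set $G=c=1$), the change in the geometry follows from

$$G^\mu_\nu=8\pi\langle T^\mu_\nu\rangle ,\tag{1}$$

with the source evaluated in the Hartle–Hawking state on the Schwarzschild background. Following York [1], Hochberg, Kephart and York (HKY) [2] solved (1) for spins $0,\frac12,1$ and constructed the effective potential for test particles. They reported larger capture cross sections, a tendency toward stable photon orbits, and a repulsive contribution to the force from gauge fields.

Their sources were the polynomials in $w=2M/r$ of Page [3], of Brown, Ottewill and Page [4], and of Jensen and Ottewill [5]. The remainders have been computed numerically over finite ranges of radius [5–7]. For spin $\frac12$ the polynomial even has the wrong sign at the horizon [7]. At large radius, Visser [8] proposed as an ansatz that the scalar tensor departs from a redshifted gas only at order $w^6$. Bardeen's fits [9] instead contain departures from the scalar and vector polynomials at order $w^3$. Other improved tensors [10], and a recent cavity calculation [11], also use fitted or model forms.

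In this paper we calculate the large-distance expansion. The remainders begin at order $w^8$, and we give their leading terms. This alone does not fix the distant metric, which involves integrals of the source down to the horizon. We show that the unknown integrals cancel when the hole is labelled by its temperature.

A second issue affects gauge fields at every radius. The tensor of [5] describes a hole whose electric and magnetic charges are exactly zero. A hole that can exchange charge is neutral only on average, and in the Gaussian approximation $\langle Q^2\rangle=\hbar/4\pi$ [12]. The resulting Coulomb stress is as large as the one-loop tensor. We find an exact sum rule for quantized electric and magnetic charges and include their stress in (1).

The main results are Eqs. (21), (24) and (31). As in [2], we omit gravitons and the Casimir stress of the distant cavity wall. We use standard heat-kernel renormalization, and our large-distance series are asymptotic.

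## II. Stress-Energy Tensors at Large Radius

Let $j=s,f,v$ denote a real conformal scalar, a Weyl fermion and a Maxwell field. Triples of numbers are listed in this order. Write $f=1-w$, let $\mathcal E,p_r,p_t$ be the energy density and the radial and tangential pressures, and set

$$T=\frac{\hbar}{8\pi M},\qquad K=3840\pi,\qquad p_0=\frac{\pi^2T^4}{45\hbar^3}=\frac{\epsilon}{48\pi KM^2}.\tag{2}$$

In this section $2M=\hbar=1$, so that $1/T=4\pi$ and $p_0=1/(11520\pi^2)$.

The Euclidean metric is $g=f\bar g$, where the optical metric is

$$\bar g=dt_E^2+dx^2+y^2d\Omega^2,\qquad y=r/\sqrt f .\tag{3}$$

A prime denotes $d/dx=-w^2f\,d/dw$. The spatial sectional curvatures $k_1,k_2$ and the other quantities we need are

$$\begin{aligned}
&k_1=-\frac{y''}{y}=-w^3+\tfrac34w^4,\qquad k_2=\frac{1-y'^2}{y^2}=2w^3-\tfrac94w^4,\\
&R=4k_1+2k_2=-\tfrac32w^4,\qquad S=k_2-k_1=3w^3f,\qquad h=\frac{y'}y=w-\tfrac32w^2 .
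\end{aligned}\tag{4}$$

Changing the radii of the spheres by a fraction $\xi(r)$ changes the effective action by $\delta\mathcal W=-2\int\!\sqrt g\,p_t\,\xi$. Hence

$$\frac{p_t}{p_0}=-360\,\frac{w^2}{f}\;y\,\frac{\delta\mathcal W}{\delta y(x)} .\tag{5}$$

The action is the sum of three parts: the nonzero Matsubara frequencies on $\bar g$, the anomalous difference $\mathcal W[g]-\mathcal W[\bar g]$, and the static modes. This decomposition goes back to Dowker, Kennedy and Schofield [13].

### A. Nonzero Frequencies

These contribute $\frac\chi2\sum_{\omega\ne0}\ln\det(\omega^2+\mathcal D)$. For bosons $\chi=1$ and $\omega=n/2$. For fermions $\chi=-1$ and $\omega=(n+\frac12)/2$. The spatial operator $\mathcal D$ is $-\nabla^2+R/6$, the squared two-component Dirac operator, or the Laplacian on transverse one-forms. Separation of variables reduces it to $-d^2/dx^2+v$, with

$$\begin{array}{llll}
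s:& v=\lambda/y^2+(yy''-y'^2)/3y^2, & \lambda=l(l+1)+\tfrac13, & l\ge0,\\
f:& v=\lambda/y^2\pm\sqrt\lambda\,y'/y^2, & \lambda=l^2, & l\ge1,\\
v:& v=\lambda/y^2, & \lambda=l(l+1), & l\ge1 .
\end{array}\tag{6}$$

The multiplicities are $2l+1$, $2l$ for each sign, and $2(2l+1)$.

The heat trace has the expansion [14]

$${\rm Tr}\,e^{-s\mathcal D}\sim4\pi(4\pi s)^{-3/2}\sum_ks^kI_k,\qquad I_k=\int y^2A_k\,dx ,$$

where $A_k$ is a curvature invariant with $2k$ derivatives. This includes the vector case, whose trace is, up to a constant, the trace on one-forms minus the trace on functions. The corresponding terms in the action are

$$\mathcal W_k=-\frac{\chi\,\Gamma(k-\frac32)}{4\sqrt\pi}\sum_{\omega\neq0}|\omega|^{3-2k}\,I_k ,\tag{7}$$

with divergent sums defined by zeta regularization.

Although $TM$ is not large, (7) is a controlled expansion at large $r$. Each $|\omega|\ge\frac14$ acts as a three-dimensional mass. The geometry farther than $r/2$ from the point of observation therefore has an exponentially small effect on the stress there. Rescaling the remaining ball to unit size turns (7) into the large-mass expansion in $1/(\omega r)$. Dropping the terms from order $k\ge3$ onward leaves an error $O(r^{-2k})$, with a convergent frequency sum.

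The individual terms are smaller than this bound. To first order in $M$ the optical three-metric is $(1+4M/r)\delta_{ij}$ in isotropic coordinates. A local rank-two tensor that is linear in $1/r$ and has four or more derivatives must contain $\nabla^2(1/r)=0$. Thus $\mathcal W_k$ contributes $O(w^{2k+2})$ for $k\ge2$. In particular, stopping after $k=3$ leaves an error $O(w^{10})$.

The first coefficients are $A_0=(1,2,2)$ and $A_1=(0,-\frac16,-\frac23)R$. For bosons $\sum|\omega|^3=\frac1{480}$ and $\sum|\omega|=-\frac1{12}$. For fermions the sums are $-\frac7{3840}$ and $\frac1{24}$. Since $\int y^2R\,dx=\int(2+2y'^2)dx$, the terms $k=0,1$ give

$$\frac{p_t^{(0,1)}}{p_0}=\frac{\alpha_j+\nu_j(40w^3-30w^4)}{f^2},\qquad \alpha_j=(\tfrac12,\tfrac78,1),\quad\nu_j=(0,\tfrac18,1).\tag{8}$$

The integral $I_2$ is a multiple of the integrated square of the Weyl tensor of $\bar g$. Its variation is the Bach tensor, which vanishes because $\bar g$ is conformally Ricci-flat. So $k=2$ contributes nothing.

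### B. The Anomaly

In the same regularization the trace is [14]

$$\langle T^\mu_\mu\rangle=\frac{c\,C^2-a\,E_4+b\,\Box\mathcal R}{5760\pi^2},\tag{9}$$

where $C^2$, $E_4$ and $\mathcal R$ are the squared Weyl tensor, Euler density and scalar curvature of $g$. The coefficients are $c=(3,9,36)$, $a=(1,\frac{11}2,62)$ and $b=(2,6,-36)$. With $\sigma=\frac12\ln f$, integration of (9) gives [15]

$$\begin{aligned}
-5760\pi^2\big(\mathcal W[g]-\mathcal W[\bar g]\big)={}&\int\!\sqrt g\,\big[\sigma(cC^2-aE_4)-a\mathcal B\big]-\frac b{12}\Big(\int\!\sqrt g\,\mathcal R^2-\int\!\sqrt{\bar g}\,R^2\Big),\\
\mathcal B={}&4G^{\mu\nu}\sigma_{,\mu}\sigma_{,\nu}-4(\nabla\sigma)^2\Box\sigma+2(\nabla\sigma)^4 .
\end{aligned}\tag{10}$$

For spheres of radius $\varrho=r(1+\xi)$, and with $u^2=w^4/4f$, the integrands reduce to

$$C^2=\tfrac43\big[w^3+\partial_r(f\partial_r\ln\varrho)+\varrho^{-2}\big]^2,\qquad
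\varrho^2\mathcal B=4u^2\big(f(\partial_r\varrho)^2-1\big)+\varrho^2(4u^2w^3+2u^4).$$

Both $C^2-E_4$ and $\mathcal R^2$ are quadratic in the Ricci tensor and have zero first variation. The functional derivative of $\int y^2R^2dx$ is $-8(yR''+y'R'+y''R)-2yR^2$.

The integrals of $\sigma C^2$, $\mathcal B$ and $R^2$ in (10) therefore change by $16\pi^2\int dr\,\xi$ times, respectively,

$$-16w^4,\qquad \frac{w^4}{f^2}\big(8-14w+\tfrac{25}4w^2\big),\qquad \frac{12w^4}{f^2}\big(16-33w+\tfrac{135}8w^2\big).$$

Consequently

$$\frac{p_t^{\rm anom}}{p_0}=\frac{w^6}{f^2}\Big[-16cf^2+a\big(8-18w+\tfrac{39}4w^2\big)+b\big(16-33w+\tfrac{135}8w^2\big)\Big].\tag{11}$$

### C. Static Modes

Fermions have no static modes. For bosons the static Green functions are known in closed form [16]. If $\vartheta$ is the angle between the two points, they are

$$G_s=\frac1{\sqrt Z},\qquad G_v=\frac{(r-M)(\tilde r-M)-M^2\cos\vartheta}{r\tilde r\sqrt Z}+\frac M{r\tilde r},\tag{12}$$

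$$Z=(r-M)^2+(\tilde r-M)^2-2(r-M)(\tilde r-M)\cos\vartheta-M^2\sin^2\vartheta .$$

The last term of the electrostatic function $G_v$, due to Linet, keeps the hole uncharged. The monopole part of $G_v$ is then $1/\max(r,\tilde r)$, which gives no correlation between the fluxes through distinct spheres.

In three dimensions renormalization subtracts Hadamard's elementary solution and leaves a smooth remainder. A term of degree $n$ in the separation has parity $(-1)^{n+1}$ in the elementary solution, but parity $(-1)^n$ in a smooth function. The parts of (12) containing $Z^{-1/2}$ have the first parity. They are therefore removed to all orders, and the static scalar contributes nothing.

For the Maxwell field the remainder is $M/r\tilde r$, the term responsible for the Smith–Will self-force [17]. In Gaussian units the Euclidean potential has static correlator $TG_v$. Continuation to real time gives $\langle E_r^2\rangle=-TM/r^4$, with no tangential part. Electric–magnetic duality gives the same value for $\langle B_r^2\rangle$. The static modes thus produce exactly the stress of a Coulomb field with

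$$Q^2_{\rm static}=-2TM=-\frac\hbar{4\pi},\qquad p_t^{\rm static}=-360\,w^4p_0 .\tag{13}$$

Adding (8), (11) and (13), we find that the poles at $w=1$ cancel:

$$\frac{p_t^{\rm poly}}{p_0}=\begin{cases}
\frac12(1+2w+3w^2+4w^3+5w^4+6w^5-9w^6),\\[2pt]
\frac18(7+14w+21w^2+68w^3+85w^4+102w^5+87w^6),\\[2pt]
1+2w+3w^2+44w^3-305w^4+66w^5-579w^6 .
\end{cases}\tag{14}$$

These are the polynomials of [3–5]. The derivation shows that their leading error is the term $k=3$.

### D. The First Correction

A spherically symmetric three-metric has vanishing Cotton tensor. Up to total derivatives, every six-derivative invariant then reduces to $(\nabla R)^2$ and cubics in the Ricci tensor, so

$$I_3=\int\mathcal L\,dx,\qquad\mathcal L=y^2\big(\gamma_1R'^2+\gamma_2RS^2+\gamma_3S^3+\gamma_4R^3\big).\tag{15}$$

Four test geometries fix the coefficients.

**The round three-sphere.** The eigenvalues are $n^2$, with $n$ half-integral for the spinor. The multiplicities are $n^2$, $2(n^2-\frac14)$ and $2(n^2-1)$. Poisson summation shows that the heat expansion terminates at $k=1$. Hence $\gamma_4=0$.

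**The cylinder $y=1$.** Write $\theta(s)=\sum e^{-s\lambda}\sim\sum_k\theta_ks^{k-1}$, counting multiplicities. The Euler–Maclaurin formula gives

$$\theta_0=(1,2,2),\qquad\theta_2=(\tfrac1{90},-\tfrac1{30},\tfrac2{15}),\qquad\theta_3=(\tfrac8{2835},-\tfrac1{126},\tfrac8{315}).$$

Since $R=2$ and $S=1$,

$$2\gamma_2+\gamma_3=\theta_3 .\tag{16}$$

**A slowly varying $y$.** Through two derivatives,

$$\sum_ks^kI_k=s\sum_{\rm modes}\int e^{-sv}\big(1-\tfrac1{12}s^3v'^2\big)dx .$$

The $v'^2$ term equals $-\frac s3\tau^3(d^2\theta/d\tau^2)\,y'^2$ with $\tau=s/y^2$, and has no $s^3$ part. The derivative terms in $v$ itself contribute $-\frac13\theta_2(yy''-y'^2)/y^4$ for the scalar and $-\frac12\theta_2\,y'^2/y^4$ for the spinor. We use $\int y''y^{-3}=3\int y'^2y^{-4}$ here and in (15), and compare coefficients of $\int y'^2y^{-4}$:

$$16\gamma_1-6\gamma_2+6\gamma_3=(-\tfrac1{135},\tfrac1{60},0).\tag{17}$$

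**A rippled cylinder.** Let $y=1+\delta y$, with wave number $p$. The second-order term in $\sum s^kI_k$ that can contain $p^6$ is

$$s\sum_{\rm modes}e^{-s\lambda}\,\frac{s^2}2|\delta v|^2\Big(1-\frac{sp^2}6+\frac{s^2p^4}{60}-\frac{s^3p^6}{840}+\dots\Big).$$

The bracket is the expansion of $\int_0^1e^{-sp^2\xi(1-\xi)}d\xi$. From (6), $|\delta v|^2=(4\lambda^2+x_1\lambda p^2+x_2p^4)|\delta y|^2$, where $x_1=(\frac43,1,0)$ and $x_2=(\frac19,0,0)$. The coefficient of $s^3p^6$ requires only $\sum_{\rm modes}\to\theta_0\int d\lambda$, and gives

$$16\gamma_1=\frac{\theta_0}2\Big(-\frac1{105}+\frac{x_1}{60}-\frac{x_2}6\Big)=(-\tfrac{11}{3780},\tfrac1{140},-\tfrac1{105}).\tag{18}$$

Equations (16)–(18) yield

$$\gamma_2=(\tfrac1{840},-\tfrac1{315},\tfrac1{126}),\qquad\gamma_3=(\tfrac1{2268},-\tfrac1{630},\tfrac1{105}).$$

In all three cases $3\gamma_3-32\gamma_1=6\gamma_2$.

We now vary (15) on the geometry (4). Up to a total derivative, $\delta\mathcal L=2\mathcal L\,\delta y/y+P_R\,\delta R+P_S\,\delta S$, where

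$$P_R=9(4\gamma_1+\gamma_2)w^4f,\qquad P_S=-9\gamma_2w^5+27\gamma_3w^4f,$$

$$\mathcal L=(36\gamma_1-\tfrac{27}2\gamma_2)w^8f+27\gamma_3w^7f^2 .$$

Put $P_1=4P_R-P_S$, $P_2=2P_R+P_S$ and $\mathsf d=d/dx-h$. Then $\mathsf d\,w^n=-(n+1)w^{n+1}+(n+\frac32)w^{n+2}$, and

$$\begin{aligned}
y\frac{\delta I_3}{\delta y}&=-\mathsf d^2P_1+2\mathsf d(hP_2)-k_1P_1-2k_2P_2+2\mathcal L\\
&=w^6f\big[9(3\gamma_3-32\gamma_1)(18-50w+33w^2)-54\gamma_2(24-62w+39w^2)\big]\\
&=-324\,\gamma_2\,w^6f^3 .
\end{aligned}\tag{19}$$

The resulting pressure vanishes at the horizon for each spin. This checks the coefficients, because only the lowest frequencies contribute there [7], and no power-law tail in $\omega$ can survive.

Define the remainders by $p_{r,t}=p^{\rm poly}_{r,t}+p_0w^4D_{r,t}$. The remainder tensor is traceless, so conservation reads

$$\frac{d}{dw}\big(w^2fD_r\big)=-D_t\,\frac{d}{dw}\big(w^2f\big).\tag{20}$$

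The homogeneous solution would alter $p_r$ at order $w^2$. It is absent because every contribution beyond $k=0$ is $O(w^3)$.

Finally, $\sum|\omega|^{-3}$ equals $16\zeta(3)$ for bosons and $112\zeta(3)$ for fermions. Equations (5), (7), (19) and (20) then give

$$\boxed{\begin{gathered}D_t=-C_j\,w^4f^2+O(w^6),\qquad D_r=\tfrac13C_j\,w^4f^2+O(w^6),\\
C_j=\zeta(3)\Big(\frac{1944}7,\;5184,\;\frac{12960}7\Big).\end{gathered}}\tag{21}$$

The exact tensors thus agree with the polynomials through order $w^7$. This confirms the scalar ansatz of [8]. The fitted $w^3$ coefficients $3.650$ and $25.086$ of [9] serve for interpolation, but their asymptotic values are $4$ and $44$.

## III. Charge Fluctuations

We restore $\hbar$ and consider $N$ Maxwell fields. Collect the electric and magnetic charges of the hole in a vector $q\in\mathbb R^{2N}$, normalized so that its Coulomb field has

$$\mathcal E=-p_r=p_t=\frac{|q|^2}{8\pi r^4}.\tag{22}$$

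The charges that the hole can exchange with its surroundings form a lattice $\Lambda$, possibly of rank less than $2N$. Its shape encodes all couplings, kinetic mixings and theta angles.

Let $J$ be the orthogonal map $(Q,P)\mapsto(P,-Q)$ of electric and magnetic charges. Dirac quantization requires $q\cdot J\tilde q\in\frac\hbar2\mathbb Z$ for $q,\tilde q\in\Lambda$. We call $\Lambda$ *complete* if it contains every vector that satisfies this condition with all of $\Lambda$.

The Bekenstein–Hawking entropy is

$$\frac\pi\hbar\Big(M+\sqrt{M^2-|q|^2}\Big)^2=\frac{4\pi M^2}\hbar-\frac{2\pi|q|^2}\hbar+O\Big(\frac{|q|^4}{\hbar M^2}\Big).$$

At zero chemical potential, and to leading order in $\epsilon$, the charge $q$ therefore has weight $e^{-2\pi|q|^2/\hbar}$. This is also the Boltzmann factor for the Coulomb energy $|q|^2/4M$. Such a charge changes the stress of the modes with $l\geq1$ only at relative order $\epsilon$. The source in (1) is thus the tensor of Sec. II plus the average of (22). Write

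$$\langle|q|^2\rangle=\eta\,\frac{N\hbar}{4\pi}.\tag{23}$$

We shall show that, for every lattice obeying Dirac quantization,

$$\boxed{0\le\eta\le1,\qquad\text{with }\eta=1\text{ if and only if }\Lambda\text{ is complete.}}\tag{24}$$

Measure $q$ in units of $\sqrt{\hbar/2}$. The pairing is then integral and the weight is $e^{-\pi|q|^2}$. In terms of $\Theta_\Lambda(s)=\sum_\Lambda e^{-\pi s|q|^2}$,

$$\eta=-\frac2N\,\frac{d\ln\Theta_\Lambda}{ds}\Big|_{s=1}.$$

If $\Lambda$ is complete, its Euclidean dual is $J\Lambda$. This is congruent to $\Lambda$, so both have unit covolume. Poisson summation gives $\Theta_\Lambda(s)=s^{-N}\Theta_\Lambda(1/s)$. Differentiation at $s=1$ gives $\eta=1$.

Now let $\Lambda$ be incomplete. The normal form of an integral alternating pairing supplies a basis whose only nonzero pairings are $e_i\cdot J\tilde e_i=d_i$, with positive integers $d_i$. Replace $\tilde e_i$ by $\tilde e_i/d_i$ and extend to a symplectic basis of $\mathbb R^{2N}$. Its integer span is a complete lattice $\hat\Lambda\supsetneq\Lambda$.

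We compare the two lattices by the sum-and-difference method of Regev and Stephens-Davidowitz [18]. Let $X\in\hat\Lambda$ and $Y\in\Lambda$ be independent, with the Gaussian weights above. The map

$$(X,Y)\mapsto(A,B)=(X+Y,X-Y)$$

is a bijection onto the pairs in $\hat\Lambda$ that are congruent modulo $2\Lambda$. Moreover $|X|^2-|Y|^2=A\cdot B$ and $|X|^2+|Y|^2=\frac12(|A|^2+|B|^2)$. Hence

$$\langle|X|^2\rangle-\langle|Y|^2\rangle=\frac1{\Theta_{\hat\Lambda}(1)\Theta_\Lambda(1)}\sum_{\mathfrak c\in\hat\Lambda/2\Lambda}\Big|\sum_{A\in\mathfrak c}A\,e^{-\pi|A|^2/2}\Big|^2\ge0 ,\tag{25}$$

which proves $\eta\le1$.

Equality would force every inner sum to vanish, and then $\langle A\,e^{ik\cdot B}\rangle=0$ for all $k$. Let $\hat\phi$ and $\phi$ be the characteristic functions of $X$ and $Y$, which are even and entire. The last condition says that $\phi\nabla\hat\phi=\hat\phi\nabla\phi$. Since both equal one at the origin, they coincide. This gives $\hat\Lambda=\Lambda$, a contradiction, and (24) follows.

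The calculation of HKY corresponds to $\Lambda=\{0\}$ and $\eta=0$. Monopoles are not needed to approach the other extreme. For one field with purely electric charges $ne$, Poisson summation gives

$$\eta=1-\frac{2\pi\hbar}{e^2}\,e^{-\pi\hbar/2e^2}+\dots$$

at small $e^2/\hbar$.

Per field, the fluctuations add $360\eta w^4p_0$ to $p_t$. At $\eta=1$ this cancels (13) exactly, and the vector tensor becomes local to all orders in $M/r$. A traceless $r^{-4}$ term has long been known to separate the Jensen–Ottewill tensor from the anomaly-based approximation [5,19]. Equations (13) and (24) show that the coefficient of such a term depends on the charge ensemble.

The horizon energy density per field, known exactly for $\eta=0$ [5,20], becomes

$$\mathcal E(2M)=-\frac{(19-15\eta)\,\hbar}{7680\pi^2M^4}.\tag{26}$$

## IV. Solution of the Back-reaction

We write the corrected metric as

$$ds^2=-e^{2\epsilon\psi}F\,dt^2+F^{-1}dr^2+r^2d\Omega^2,\qquad F=1-w(1+\epsilon\mu).$$

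To first order, (1) becomes

$$K\frac{d\mu}{dw}=-\frac{2\mathcal E}{3p_0w^4},\qquad K\frac{d\psi}{dw}=-\frac{\mathcal E+p_r}{3p_0w^3f}.\tag{27}$$

For one field the solution is

$$\begin{aligned}
K\mu&=\alpha_j\big(\tfrac23w^{-3}+2w^{-2}+6w^{-1}-8\ln w\big)+\sum_{n=0}^3m_nw^n+K\delta\mu,\\
K\psi&=\alpha_j\big(\tfrac23w^{-2}+4w^{-1}-8\ln w\big)+\sum_{n=1}^3\psi_nw^n+K\delta\psi .
\end{aligned}\tag{28}$$

Here $\delta\mu$ and $\delta\psi$ are generated by the remainder tensor and vanish at $w=0$. We have normalized $t$ so that $\psi$ has no constant term. Apart from $\eta$, the following coefficients are those of [2].

| $j$ | $m_1$ | $m_2$ | $m_3$ | $\psi_1$ | $\psi_2$ | $\psi_3$ |
|---|---|---|---|---|---|---|
| $s$ | $-5$ | $-3$ | $11$ | $-20/3$ | $-5$ | $-14/3$ |
| $f$ | $-45/4$ | $-31/4$ | $161/12$ | $-25/3$ | $-25/4$ | $-13/2$ |
| $v$ | $210-240\eta$ | $-26$ | $166/3$ | $40/3$ | $10$ | $4$ |

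The constant $m_0$ depends on the definition of $M$. If $2M$ is the horizon radius, as in [2], then $m_0$ contains the unknown number $\delta\mu(1)$. We instead define $M$ by requiring the surface gravity of $\partial_t$ to be $1/4M$. The local temperature is then $\hbar/(8\pi M\sqrt{-g_{tt}})$.

The horizon lies at $r=2M[1+\epsilon\mu(1)]$, and its surface gravity is $\frac12e^{\epsilon\psi}dF/dr$. Our definition therefore requires

$$\psi-\mu+\frac{d\mu}{dw}=0\qquad\text{at }w=1 .\tag{29}$$

The exact remainder drops out of this condition. From (27),

$$K\frac{d\,\delta\mu}{dw}=-\tfrac23(D_r+2D_t),\qquad K\frac{d\,\delta\psi}{dw}=-\frac{2w}{3f}(D_r+D_t).$$

By (20), their difference is the derivative of $\frac23wD_r$. Since $wD_r$ vanishes at $w=0$, we have the Smarr-type identity

$$K(\delta\mu-\delta\psi)=\tfrac23\,wD_r\tag{30}$$

at every radius. Regularity at the horizon requires $D_t=-D_r$ there, so $K\,d\delta\mu/dw=\frac23D_r$ at $w=1$. The remainder terms in (29) thus cancel, whatever their size. What is left is

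$$m_0=-24\alpha_j+\psi_1+\psi_2+\psi_3+m_2+2m_3=\big(-\tfrac{28}3,\,-23,\,88\big).$$

At large radius, integration of (21) gives

$$K\delta\mu=C_j\big(\tfrac29w^5-\tfrac{10}{27}w^6\big)+O(w^7),\qquad K\delta\psi=C_j\big(\tfrac2{27}w^6-\tfrac4{63}w^7\big)+O(w^8).$$

## V. Effective Potential

A geodesic with energy $E$ and angular momentum $L$ obeys $e^{2\epsilon\psi}\dot r^2+V=E^2$, where $V=-g_{tt}(\kappa+L^2/r^2)$. Here $\kappa=0$ for null orbits and $\kappa=1$ for timelike orbits. Let there be $N_j$ fields of type $j$, and set $U_j=K(2f\psi-w\mu)$ for each type. The results of Sec. IV give

$$\boxed{\begin{aligned}
V&=\Big(\kappa+\frac{L^2}{r^2}\Big)\Big[1-w+\frac\epsilon K\sum_jN_jU_j(w)+O(\epsilon^2)\Big],\\
U_j&=\alpha_j\Big[\frac2{3w^2}+\frac{14}{3w}-14-8(2-3w)\ln w\Big]+\sum_{n=1}^7u_nw^n+O(w^8),
\end{aligned}}\tag{31}$$

with the following coefficients.

| $j$ | $u_1$ | $u_2$ | $u_3$ | $u_4$ | $u_5$ | $u_6/\zeta(3)$ | $u_7/\zeta(3)$ |
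|---|---|---|---|---|---|---|---|
| $s$ | $-4$ | $25/3$ | $11/3$ | $-5/3$ | $0$ | $-144/7$ | $1296/49$ |
| $f$ | $19/3$ | $185/12$ | $29/4$ | $-5/12$ | $0$ | $-384$ | $3456/7$ |
| $v$ | $-184/3$ | $-650/3+240\eta$ | $14$ | $-190/3$ | $0$ | $-960/7$ | $8640/49$ |

These coefficients belong to the exact one-loop potential. This is so even for the fermion, whose polynomial tensor fails near the horizon.

The dependence on $\eta$ is exact at all radii. At fixed temperature, the fluctuations add $zw^2$ to $-g_{tt}$, where

$$z=\frac{\eta N_v\epsilon}{16\pi}.\tag{32}$$

### A. Null Orbits

Perturbing the maximum of $w^2(1-w)$ by $zw^4$, we find that the fluctuations shift the photon orbit and the capture cross section by

$$\frac{\delta r_{\rm ph}}{r_{\rm ph}}=-\frac89z,\qquad\frac{\delta\sigma_{\rm capture}}{\sigma_{\rm capture}}=-\frac43z .\tag{33}$$

No second photon orbit appears in the perturbative regime. Let the wall be at $r_o\gg M$, and let $\delta_o=\epsilon\psi(r_o)$, summed over the fields. This is the expansion parameter called $\delta$ in [2]. Circular null orbits are the zeros of

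$$1-\tfrac32w(1+\epsilon\mu)-4\pi r^2p_r=1-\tfrac32w-2\delta_o\frac{r^2}{r_o^2}+O\Big(\frac{\epsilon r}M\Big).$$

For small $\epsilon$ and $\delta_o$ the correction is uniformly small in the cavity, and its $w$ derivative is $O(\epsilon)$ near $w=\frac23$. There is therefore exactly one zero, and it is a maximum of $V$.

The turn-over of the potential found in [2] near $\epsilon=\frac12$ comes from the normalization of time. Matching at the wall multiplies $V$ by the positive constant $e^{-2\delta_o}$. Its linearization $1-2\delta_o$ changes sign at $\delta_o=\frac12$, and the plots in [2] take $\delta_o=\epsilon$.

### B. Timelike Orbits

Circular orbits have $\Omega^2=-\partial_rg_{tt}/2r$, so the corrected Kepler law is

$$\frac{\Omega^2r^3}M=1-\frac\epsilon K\sum_jN_j\frac{dU_j}{dw}.\tag{34}$$

By (31), its $O(\epsilon)$ term is known exactly through order $w^6$.

Keeping only the correction (32), these orbits have

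$$\frac{L^2}{4M^2}=\frac{1-2zw}{2w-3w^2+4zw^3}.$$

The minimum over $w$ marks the innermost stable orbit. The fluctuations change its radius by the fraction $-z$, and the critical value of $L^2$ by the fraction $-\frac{10}9z$.

## VI. Repulsive Gravity

To compare with HKY, in this section we let $2M$ be the horizon radius. The acceleration needed to hold a particle at rest is $(w^2/4M)f^{-1/2}(1+\epsilon\Delta)$, where [2]

$$K\Delta=\frac{1-w/2}{f}\,K\big[\mu(w)-\mu(1)\big]+\frac{2p_r}{3p_0w^3}.$$

A negative $\Delta$ is a repulsive contribution. Per gauge field, the fluctuations add $240\eta f$ to $K[\mu-\mu(1)]$ and $-360\eta w^4$ to $p_r/p_0$. We obtain the exact relation

$$K\Delta_v(\eta)=K\Delta_v(0)+120\,\eta\,(2-3w).\tag{35}$$

The fluctuations oppose the repulsion outside $r=3M$ and reinforce it inside.

The series (21) does not control $\Delta_v(0)$ at these radii. If we use the polynomial tensor for it, as HKY did, the rounded values of $K\Delta_v$ are:

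| $r/M$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| $\eta=0$ | $152$ | $-39$ | $-90$ | $-101$ | $-91$ |
| $\eta=1$ | $32$ | $-39$ | $-30$ | $-5$ | $29$ |

In this approximation a repulsive shell survives at $\eta=1$, between about $2.2M$ and $5.2M$. At $\eta=0$ it extends to about $8.6M$. Its greatest strength falls by about 60 percent.

## VII. Back-reaction of Gauge Theories

HKY treated a weakly coupled gauge group with $N_v$ generators as $N_v$ copies of the $\eta=0$ Maxwell field. At leading order in the coupling $g$ the generators do decouple, but the boundary condition on their monopole modes must still be determined.

For one generator, let $\varphi(r)$ be the static, spherically symmetric Euclidean potential. Regularity requires $\varphi(2M)=0$. If the surroundings have capacitance $\mathcal C$, the action is

$$\frac1{2T}\Big[\int_{2M}^{r_o}r^2(\partial_r\varphi)^2dr+\mathcal C\,\varphi(r_o)^2\Big].\tag{36}$$

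Fixed flux at the wall corresponds to $\mathcal C=0$, and a grounded wall to $\mathcal C=\infty$.

In the variable $r^2\partial_r\varphi$, the kernel of (36) is $r^{-2}\delta(r-\tilde r)+\mathcal C\,r^{-2}\tilde r^{-2}$. Its inverse is

$$r^2\delta(r-\tilde r)-\Big(\frac1{2M}-\frac1{r_o}+\frac1{\mathcal C}\Big)^{-1}.$$

The contact term is already present at fixed flux. The constant, multiplied by $T$ and continued to real time, is the charge variance. For $r_o\gg M$ we find

$$\langle Q^2\rangle=\frac\hbar{4\pi}\,\frac{\mathcal C}{\mathcal C+2M}.\tag{37}$$

A grounded wall gives $\eta=1$. This recovers the weak-coupling limit of Sec. III without using the entropy formula.

A bath of charged particles supplies a capacitance even when the wall is insulating. In the usual leading-order treatment of screening, it adds $m_D^2\varphi^2$ to $(\partial_r\varphi)^2$, where the inverse Debye length satisfies $m_DM=O(g)$. For $M\ll r_o\ll1/m_D$ the potential is nearly constant over most of the cavity, and $\mathcal C=m_D^2r_o^3/3$.

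This capacitance greatly exceeds $M$ once $r_o\gg g^{-2/3}M$. In still larger cavities, screening grounds the potential at $r\sim1/m_D\gg M$. The limits $g\to0$ and $r_o\to\infty$ therefore do not commute. In a large cavity at weak coupling, $\eta=1$ for every generator that acts on a thermally populated field. This includes all generators of a non-abelian factor.

Each such gauge field contributes $u_2=70/3$ in (31), in place of $-650/3$. For the massless standard-model content $(N_s,N_f,N_v)=(4,45,12)$ used in [2], the total $\sum_jN_ju_2$ changes from $-22475/12$ to $+12085/12$.

## VIII. Discussion

Equation (31) gives the one-loop effective potential through order $(2M/r)^7$ with no numerical input. Three facts make this possible. The nonzero frequencies are local at large distance, the static modes are exactly soluble, and the remainder tensor cannot change the relation between temperature and distant mass. Higher orders follow from (7) in the same way, the $k$th term carrying a factor $\zeta(2k-3)$.

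For gauge fields the potential also depends on which charges have come to equilibrium. The Hawking temperature places the sum over a complete lattice exactly at its self-dual point, so the answer is then independent of all couplings. If some charge carriers are very heavy, their exchange is slow, and $\Lambda$ should contain only the charges exchanged on the time scale of interest.

We have not obtained the remainder tensor in closed form near the horizon. The boundaries of the repulsive shell in Sec. VI are therefore approximate, although (26), (33) and (35) are exact at $O(\hbar)$. Gravitons also contribute at this order. Their treatment will have to include fluctuations in the mass and spin of the hole, in analogy with the charge fluctuations considered here.

## References

[1] J.W. York, Phys. Rev. D **31**, 775 (1985).

[2] D. Hochberg, T.W. Kephart and J.W. York, "Effective Potential of a Black Hole in Thermal Equilibrium with Quantum Fields," Phys. Rev. D **49**, 5257 (1994).

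[3] D.N. Page, Phys. Rev. D **25**, 1499 (1982).

[4] M.R. Brown, A.C. Ottewill and D.N. Page, Phys. Rev. D **33**, 2840 (1986).

[5] B.P. Jensen and A. Ottewill, Phys. Rev. D **39**, 1130 (1989).

[6] K.W. Howard and P. Candelas, Phys. Rev. Lett. **53**, 403 (1984); P.R. Anderson, W.A. Hiscock and D.A. Samuel, Phys. Rev. D **51**, 4337 (1995).

[7] E.D. Carlson, W.H. Hirsch, B. Obermayer, P.R. Anderson and P.B. Groves, arXiv:gr-qc/0305045. The horizon method is due to P. Candelas, Phys. Rev. D **21**, 2185 (1980).

[8] M. Visser, arXiv:gr-qc/9703001.

[9] J.M. Bardeen, arXiv:1808.08638.

[10] J. Matyjasek, Phys. Rev. D **55**, 809 (1997); arXiv:gr-qc/0412056.

[11] G.G.L. Nashed, A.H.A. Alfedeel and T. Harko, arXiv:2604.10346.

[12] D.N. Page, Phys. Rev. D **16**, 2402 (1977); M. Schiffer, arXiv:gr-qc/9706060 and arXiv:1608.00739. For flux sums in the horizon entropy see W. Donnelly and A.C. Wall, Phys. Rev. D **86**, 064042 (2012).

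[13] J.S. Dowker and G. Kennedy, J. Phys. A **11**, 895 (1978); J.S. Dowker and J.P. Schofield, Phys. Rev. D **38**, 3327 (1988).

[14] D.V. Vassilevich, Phys. Rep. **388**, 279 (2003); N.D. Birrell and P.C.W. Davies, *Quantum Fields in Curved Space* (Cambridge University Press, 1982).

[15] R.J. Riegert, Phys. Lett. B **134**, 56 (1984); E.S. Fradkin and A.A. Tseytlin, Phys. Lett. B **134**, 187 (1984). The $a$ and $c$ terms are written as in Z. Komargodski and A. Schwimmer, JHEP **12** (2011) 099.

[16] E.T. Copson, Proc. R. Soc. A **118**, 184 (1928); B. Linet, J. Phys. A **9**, 1081 (1976); A.G. Wiseman, Phys. Rev. D **61**, 084014 (2000).

[17] A.G. Smith and C.M. Will, Phys. Rev. D **22**, 1276 (1980).

[18] O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017). For Gaussian lattice moments from Poisson summation see W. Banaszczyk, Math. Ann. **296**, 625 (1993).

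[19] W.A. Hiscock, S.L. Larson and P.R. Anderson, arXiv:gr-qc/9701004.

[20] V.P. Frolov and A.I. Zel'nikov, Phys. Rev. D **32**, 3150 (1985).
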